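\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{paralist,tikz}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ts}{\mathcal{T}}

\title{The $1$-bend Upward Planar Slope Number\\ of Planar $st$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that every upward planar digraph with in-degree and out-degree at most $d$ has a $1$-bend upward planar drawing with $2d-1$ slopes, and that some planar $st$-graphs with these degrees need $2d-32$ slopes. This determines the worst-case number of slopes up to an additive constant. Bekos, Di~Giacomo, Didimo, Liotta, and Montecchiani showed that any $\Delta$ slopes, one of them horizontal, suffice for \emph{bitonic} $st$-graphs of maximum degree $\Delta$, and asked whether $\Delta$ slopes suffice for all planar $st$-graphs. The answer is negative: $\lfloor 3\Delta/2\rfloor-13$ slopes may be needed, and no set of at most $2\Delta-24$ slopes is universal.
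\end{abstract}

\section{Introduction}

The \emph{$k$-bend upward planar slope number} of a digraph $G$ is the least number of slopes in an upward planar drawing of $G$ whose edges are polylines with at most $k$ bends. A set of slopes is \emph{universal} for a family of graphs if every member of the family can be drawn using only these slopes. For undirected planar graphs of maximum degree $\Delta$ and one bend per edge, Keszegh et al.~\cite{KPP} proved that $2\Delta$ slopes suffice and that $\frac34(\Delta-1)$ may be needed. Knauer and Walczak~\cite{KW} lowered the upper bound to about $\frac32\Delta$, and Angelini et al.~\cite{ABLM} showed that any $\Delta-1$ slopes are universal. Trade-offs between slopes and area were recently studied in~\cite{BKKP}.

Less is known about upward drawings. Straight-line drawings of digraphs with bounded in-degree and out-degree are studied in~\cite{KM,KZ}; here even a path with a prescribed embedding may need a different slope for every edge~\cite{KZ}. With one bend per edge, $\Delta$ slopes are sufficient and sometimes necessary for series-parallel digraphs~\cite{DLM}. The closest work to ours is by Bekos et al.~\cite{BDDLM}. Their main theorem states that every set of $\Delta$ slopes containing the horizontal one is universal for $1$-bend upward planar drawings of \emph{bitonic} $st$-graphs, a subfamily of the planar $st$-graphs introduced by Gronemann~\cite{Gro} (see also~\cite{ABFG}). For arbitrary planar $st$-graphs they use two bends per edge, and they ask whether one bend and $\Delta$ slopes are enough. To our knowledge, no bound depending only on the degrees was known for $1$-bend drawings of all planar $st$-graphs.

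\smallskip\noindent{\bf Contribution.} We remove the bitonicity hypothesis and determine what this costs. Every upward planar digraph with in-degree at most $d^-$ and out-degree at most $d^+$ has a $1$-bend upward planar drawing with $d^-+d^+-1$ slopes (Theorem~\ref{thm:upper} in Section~\ref{sec:upper}). The drawing has no horizontal segments and keeps any given upward planar embedding. We can prescribe $d^+$ of the slopes, while the others only have to be flat enough in terms of the number of vertices. In Section~\ref{sec:lower} we prove three lower bounds for planar $st$-graphs. They hold even if horizontal segments are allowed and the embedding is free.
\begin{itemize}
\item If in-degrees and out-degrees are at most $d$, then $2d-32$ slopes may be needed (Theorem~\ref{thm:tight}). Hence our upper bound of $2d-1$ is optimal up to an additive constant.
\item If the maximum degree is $\Delta$, then $\lfloor 3\Delta/2\rfloor-13$ slopes may be needed (Theorem~\ref{thm:degree}). This answers the question of~\cite{BDDLM} negatively for every $\Delta\ge 28$.
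\item No set of at most $2\Delta-24$ slopes is universal for maximum degree $\Delta$ (Theorem~\ref{thm:universal}).
\end{itemize}
In terms of $\Delta$ alone our bounds on the slope number do not match: they place the leading constant between $\frac32$ and $2$.

Two ingredients come from the undirected setting. Giving each edge one steep and one nearly horizontal segment is an idea of~\cite{KPP,KW}. So is the use of many auxiliary edges to exhaust the slopes available at a vertex.

\section{Preliminaries}\label{sec:prelim}

All digraphs are simple; see~\cite{book} for standard terminology. We use the drawing model of~\cite{BDDLM}. A drawing is \emph{upward} if the $y$-coordinate never decreases along an edge, and \emph{strict} if it always increases. Every upward planar digraph has a strict upward planar drawing~\cite{DT}, in which we may assume that the vertices have distinct $y$-coordinates. The \emph{degree} of a vertex is the sum of its in-degree and its out-degree.

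A \emph{planar $st$-graph} is a plane acyclic digraph with a single source $s$ and a single sink $t$ that has the edge $(s,t)$ on its outer face. If it has at least three vertices, each face is bounded by a cycle. The incoming edges of a vertex are consecutive around it, and so are the outgoing ones~\cite{book}. We call these two sequences the \emph{in-fan} and the \emph{out-fan} of the vertex and order both \emph{clockwise}, starting from the outer face in the case of $s$ and $t$. Thus an out-fan is read from left to right and an in-fan from right to left. The \emph{position} of an edge in a fan is its index in this order.

The \emph{slope} of a line is its angle in $[0,\pi)$ with the $x$-axis. It is convenient to describe a non-horizontal slope by its \emph{run} $dx/dy$; small positive slopes have large runs. The \emph{run of an edge at} one of its end-vertices is the run of its segment incident to that vertex. For a real $\gamma$ and a point $z$, let $\varphi_\gamma(z)=x(z)-\gamma\,y(z)$. Let $(u,v)$ be an edge of a $1$-bend upward drawing whose runs at $u$ and at $v$ are both at least $\gamma$. Summing over its segments gives
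\begin{equation}\label{eq:cone}
\varphi_\gamma(v)\ge\varphi_\gamma(u),
\end{equation}
with strict inequality if one of the runs exceeds $\gamma$. If both runs are at most $\gamma$, the reverse inequality holds.

\section{$1$-bend Upward Planar Drawings}\label{sec:upper}

Let $G$ be an $n$-vertex upward planar digraph with in-degree at most $d^-$ and out-degree at most $d^+$, where $d^-,d^+\ge1$. Fix a strict upward planar drawing of $G$ in which the vertices $v_1,\dots,v_n$ have increasing $y$-coordinates. Let $F_i$ be the left-to-right sequence of the edges that cross a horizontal line just above $v_i$, and let $F_0$ be empty. Then $F_i$ arises from $F_{i-1}$ by replacing the block of incoming edges of $v_i$ with the block of its outgoing edges; either block may be empty. We only use these sequences.

The idea is to place the vertices bottom-up with rapidly shrinking vertical gaps. Edges then have too little room left to run into each other, and nearly horizontal segments can bring them to their heads.

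Let $\Ss$ be any set of $d^+$ non-horizontal slopes, with runs $a_1<\dots<a_{d^+}$. Let $\delta$ be the smallest difference between two of these runs ($\delta=1$ if $d^+=1$), and set
\[
D=a_{d^+}-a_1,\qquad \rho=\frac{\delta}{2(D+\delta)}\le\frac12,\qquad y_1=0,\qquad y_{i+1}=y_i+\rho^{\,i}.
\]
We place $v_i$ at height $y_i$. Its $j$-th outgoing edge from the left receives as its \emph{guide} the line through $v_i$ with run $a_j$. The $x$-coordinate of $v_i$ is chosen as follows, with all distances measured horizontally.

If $v_i$ has incoming edges, it lies on the guide of the rightmost one. If $v_i$ is a source located between two edges of $F_{i-1}$, it lies halfway between their guides. If it is a source to the left (right) of all edges of $F_{i-1}$, it lies at distance $\delta\rho^{i-1}/2$ to the left of the first guide (to the right of the last guide). If $F_{i-1}$ is empty, the $x$-coordinate is arbitrary. We maintain two invariants.
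\begin{description}
\item[I1] At every height in $(y_i,y_{i+1}]$ the guides of the edges of $F_i$ are distinct and appear in the order $F_i$. At height $y_{i+1}$ consecutive guides are at least $\delta\rho^{\,i}$ apart.
\item[I2] At height $y_{i+1}$ any two guides of edges of $F_i$ are at most $\delta(1+\rho+\dots+\rho^{i-1})<2\delta$ apart.
\end{description}

\begin{lemma}\label{le:guides}
Invariants {\bf I1} and {\bf I2} hold for $i=1,\dots,n$.
\end{lemma}
\begin{proof}
We use induction on $i$; for $F_0$ there is nothing to prove. Consider two consecutive edges of $F_i$. If both leave $v_i$, their guides diverge at rate at least $\delta$, which gives {\bf I1} for this pair. Otherwise, by {\bf I1} for $i-1$ and the placement of $v_i$, at height $y_i$ their guides are in the correct order and at least $\delta\rho^{i-1}/2=(D+\delta)\rho^{\,i}$ apart. Up to height $y_{i+1}$ this distance decreases by at most $D\rho^{\,i}$, so {\bf I1} holds again.

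For {\bf I2}, placing $v_i$ widens the interval spanned by the guides at height $y_i$ by at most $\delta\rho^{i-1}/2$. Moving up to height $y_{i+1}$ widens it by at most $D\rho^{\,i}\le\delta\rho^{i-1}/2$.
\end{proof}

Now let $\Ts$ be any set of $d^--1$ slopes whose runs satisfy
\[
b_1>b_2>\dots>b_{d^--1}>a_{d^+}+2\delta\rho^{-n}.
\]
Each edge entering $v_{i+1}$ follows its guide from its tail up to height $y_i$. Let $e_1,\dots,e_m$ be the edges entering $v_{i+1}$, from left to right, and write the guide of $e_j$ as $x=g_j(y)$. Put $f_j(y)=x(v_{i+1})-b_j(y_{i+1}-y)$ for $j<m$, and $f_m=g_m$. Between heights $y_i$ and $y_{i+1}$ we draw $e_j$ as the curve
\[
x=\max\{g_j(y),f_j(y)\}.
\]
Let $\Gamma$ be the resulting drawing.

\begin{lemma}\label{le:drawing}
$\Gamma$ is a strict $1$-bend upward planar drawing of $G$ with slopes in $\Ss\cup\Ts$ and with the same sequences $F_i$ as the initial drawing.
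\end{lemma}
\begin{proof}
The edge $e_m$ is straight and ends at $v_{i+1}$. Let $j<m$. By {\bf I1} and {\bf I2}, the difference $f_j-g_j$ lies in $(0,2\delta)$ at height $y_{i+1}$. At height $y_i$ it is therefore less than $2\delta-(b_j-a_{d^+})\rho^{\,i}<0$. So $e_j$ follows its guide, bends once between the two heights, and reaches $v_{i+1}$ with run $b_j$.

For $y_i<y<y_{i+1}$ we have $g_1(y)<\dots<g_m(y)$ by {\bf I1}, and $f_1(y)<\dots<f_m(y)$ because these lines pass through $v_{i+1}$ and have decreasing runs. Hence $e_1,\dots,e_m$ are disjoint and correctly ordered at height $y$, and they lie between $g_1(y)$ and $g_m(y)$. All other edges of $F_i$ follow their guides in this strip. By {\bf I1} they meet neither each other nor $e_1,\dots,e_m$, and at height $y_{i+1}$ they avoid each other and $v_{i+1}$.
\end{proof}

All sufficiently small positive slopes have runs above $a_{d^+}+2\delta\rho^{-n}$, so we obtain the following.

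\begin{theorem}\label{thm:upper}
For every set $\Ss$ of $d^+$ non-horizontal slopes and every $n$, there is an $\varepsilon>0$ with the following property. For every set $\Ts$ of $d^--1$ slopes in $(0,\varepsilon)$, every $n$-vertex upward planar digraph with in-degree at most $d^-$ and out-degree at most $d^+$ has a strict $1$-bend upward planar drawing with slopes in $\Ss\cup\Ts$. Any given upward planar embedding can be preserved.
\end{theorem}

Given the vertex order and the updates of the sequences $F_i$, the construction takes $O(n)$ arithmetic operations.

\section{Lower Bounds}\label{sec:lower}

The three lower bounds use the same tools. We design a small-scale plan of the digraph, called a skeleton, and surround its edges with auxiliary edges that restrict their runs. Inequality~(\ref{eq:cone}) then turns these restrictions into contradictory conditions on the heights of the vertices.

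\smallskip\noindent{\bf Skeletons.}
A \emph{skeleton} is a planar $st$-graph $H$ with at least three vertices, in which every non-empty fan is assigned a \emph{size} $c$ and its edges are assigned positions in $\{2,\dots,c-1\}$ that increase by at least $3$ from one edge to the next. A fan with $r$ edges is \emph{plain} if it is assigned size $3r$ and positions $2,5,\dots,3r-1$.

\begin{lemma}\label{le:completion}
Every skeleton $H$ extends to a triangulated planar $st$-graph $G$, its \emph{completion}, in which the fans of the vertices of $H$ have the assigned sizes, the edges of $H$ have the assigned positions at all vertices other than $s$ and $t$, and every new vertex has degree at most $6$. The number of new vertices is at most the sum of the sizes.
\end{lemma}
\begin{proof}
Let $h$ be an injective numbering of the vertices of $H$ that increases along every edge. In each face, including the outer one, do the following. Let $w_1,\dots,w_r$ be its boundary cycle. Insert a new cycle that contains, for each $i$, a vertex $z_i$ adjacent to $w_i$ and $w_{i+1}$, and set $h(z_i)=(h(w_i)+h(w_{i+1}))/2$. Between $z_{i-1}$ and $z_i$ the new cycle may contain any number of further vertices. These are joined to $w_i$, and their $h$-values run strictly monotonically from $h(z_{i-1})$ to $h(z_i)$, avoiding $h(w_i)$. Triangulate the region bounded by the new cycle in a zigzag, so that each vertex receives at most two diagonals. Perturb $h$ to be injective and direct each new edge towards its end with the larger value.

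Consider the angle of the face at $w_i$. If its two edges are both outgoing, so are all new edges in it, and their number can be any integer $\ge2$. The same holds for two incoming edges. If one edge is incoming and the other outgoing, then $h(w_i)$ lies between $h(z_{i-1})$ and $h(z_i)$, and we can add any positive number of edges to each of the two fans. This realizes the assigned sizes and positions.

The result is simple, triangulated, and acyclic. Each new vertex has degree at most $6$ and has both a smaller and a larger neighbor, so $s$ and $t$ remain the only source and sink. We take a face incident to $(s,t)$ as the outer face.
\end{proof}

Let $\Gamma$ be a $1$-bend upward planar drawing of a completion, and let the runs of its non-horizontal segments belong to $\{a_1<\dots<a_k\}$. A triangulation is $3$-connected, so by Whitney's theorem~\cite{Whi} its rotation system is unique up to reversal. Reflecting $\Gamma$ in a vertical line if necessary, we always assume that $\Gamma$ has the rotation system of the completion.

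\begin{lemma}\label{le:window}
Consider a fan of size $c$ of a vertex other than $s$ and $t$. The edges at positions $2,\dots,c-1$ are not horizontal at this vertex, and their runs there are strictly increasing. In particular, the run of the edge at position $j$, for $2\le j\le c-1$, lies in $[a_{j-1},\,a_{k-c+j+1}]$.
\end{lemma}
\begin{proof}
The outgoing edges use distinct rays in the closed upper half-plane at the vertex, and the incoming edges use distinct rays in the closed lower half-plane. Both fans are non-empty, so the order of each fan is the clockwise order of its rays within its half-plane. In this order only the first and the last ray can be horizontal, and the runs of the others increase. Position $j$ is preceded by $j-2$ and followed by $c-1-j$ of the positions $2,\dots,c-1$.
\end{proof}

In particular, every skeleton edge not incident to $s$ or $t$ is strictly upward. In each proof below there is an integer $d$ with $d\le k\le 2d-12$; we add unused runs to make $k$ as large as stated. In a fan of size $d$ we call position $5$ \emph{low} and position $d-4$ \emph{high}. An edge is low (high) if it is low (high) at both ends. Set
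\[
\alpha=a_{k-d+6},\qquad \beta=a_{d-5}.
\]
By Lemma~\ref{le:window}, the run at a low position is at most $\alpha$ and the run at a high position is at least $\beta$. We have $\alpha<\beta$. A horizontal shear adds the same constant to all runs, so we assume $\alpha<0<\beta$.

The \emph{turned copy} of a part of a skeleton is obtained by rotating it by $\pi$ and reversing its edges, keeping sizes and positions. Rotating a drawing by $\pi$ and reversing all edges preserves upwardness, clockwise orders, and runs. Hence every inequality proved for a part also holds for its turned copy, with all coordinates negated. The next lemma supplies these inequalities.

\begin{lemma}\label{le:width}
Let $A<0<B$, and let $p$ and $q$ be points with $y(p),y(q)\le\mu$.
\begin{compactenum}[(a)]
\item If a point $u$ satisfies $\varphi_A(p)\ge\varphi_A(u)$ and $\varphi_B(q)\le\varphi_B(u)$, then
$x(q)-x(p)\le(B-A)(\mu-y(u))$. The inequality is strict if $\varphi_A(p)>\varphi_A(u)$.
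\item If a point $v$ satisfies $\varphi_B(v)\ge\varphi_B(p)$ and $\varphi_A(v)\le\varphi_A(q)$, then
$x(q)-x(p)\ge(B-A)(y(v)-\mu)$.
\end{compactenum}
\end{lemma}
\begin{proof}
For (a), we have $x(p)-x(u)\ge A(y(p)-y(u))\ge A(\mu-y(u))$ and $x(q)-x(u)\le B(y(q)-y(u))\le B(\mu-y(u))$. For (b), we have $x(v)-x(p)\ge B(y(v)-y(p))\ge B(y(v)-\mu)$ and $x(v)-x(q)\le A(y(v)-y(q))\le A(y(v)-\mu)$. Subtract in each case.
\end{proof}

Two of our skeletons are built from a digraph whose vertices lie in rows $0,1,2,\dots$ and whose edges go from one row to the next without crossings. To \emph{thread} such a digraph, add a new vertex at both ends of each row. Join consecutive vertices of each row by \emph{links}, directed leftwards in even rows and rightwards in odd rows, and link the last vertex of each row to the first vertex of the next. The links form a directed Hamiltonian path. We name its ends $s$ and $t$ and add the edge $(s,t)$ around the outside, which gives a planar $st$-graph. In any upward drawing, heights do not decrease along this path. At an original vertex, a link is the first or the last edge of its fan. If that fan is given size $d$, the link gets position $2$ or $d-1$ accordingly. Fans of the added vertices are plain.

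\smallskip\noindent{\bf Bounded in-degree and out-degree.}
Let $d\ge33$, $k=2d-33$, and $m=k^4+2$. A \emph{diamond} has a \emph{bottom} vertex $u$, a left and a right \emph{side} vertex $p$ and $q$, a \emph{top} vertex $v$, and edges $(u,p)$, $(u,q)$, $(p,v)$, $(q,v)$. All fans of its vertices have size $d$. The edge $(p,v)$ is high, $(q,v)$ is low, $(u,p)$ is high at $p$, and $(u,q)$ is low at $q$. The diamond \emph{occupies slot $i$} of $u$ if $(u,p)$ and $(u,q)$ have positions $6i+2$ and $6i+5$ at $u$. The \emph{slots} are the integers $i$ with $8\le 6i+2$ and $6i+5\le d-7$.

An \emph{up-tree} consists of $m$ generations of diamonds. Generation $1$ is a single diamond, occupying slot $1$ of its bottom vertex. For $g<m$, every slot of both side vertices of a diamond of generation $g$ is occupied by a new diamond of generation $g+1$, called its \emph{child}. A diamond of generation $g$ has its bottom in row $g-1$, its sides in row $g$, and its top in row $g+1$. In row $g+1$ we list the sides of the children at $p$ in slot order, then $v$, then the sides of the children at $q$ in slot order. Listing these groups in the order of their diamonds gives no crossings. A \emph{down-tree} is a turned copy of an up-tree, also placed in rows $0,\dots,m+1$.

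Place $k^{4m}+1$ \emph{pairs} side by side, each consisting of an up-tree with a down-tree to its right. Thread the result, and let $G$ be the completion. All in-degrees and out-degrees of $G$ are at most $d$. Suppose that $G$ has a $1$-bend upward planar drawing with at most $k$ non-horizontal slopes.

For a diamond $X$ of an up-tree, let $A(X)$ be the larger of the two runs of $(q,v)$, and let $B(X)$ be the smaller of the two runs of $(p,v)$. Thus $A(X)\le\alpha<0<\beta\le B(X)$. The \emph{width} of $X$ is $w(X)=B(X)-A(X)$. With $\mu(X)=\max\{y(p),y(q)\}$, the \emph{ratio} of $X$ is
\[
r(X)=\frac{y(v)-\mu(X)}{\mu(X)-y(u)}>0 .
\]

\begin{lemma}\label{le:descent}
Every diamond $X$ of generation less than $m$ in an up-tree has a child $Y$ with $r(Y)<w(X)/w(Y)$.
\end{lemma}
\begin{proof}
Let $p,q,v$ be the sides and the top of $X$, and write $A=A(X)$ and $B=B(X)$. Here $\alpha=a_{d-27}$ and $\beta=a_{d-5}$, and the run at position $j$ of a fan of size $d$ lies in $[a_{j-1},a_{j+d-32}]$. We claim that the out-fan of $p$ or of $q$ has nine consecutive positions in $\{8,\dots,d-7\}$ whose runs lie in the open interval $(A,B)$.

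\emph{Case 1: $B$ is the run of $(p,v)$ at $p$.} The runs at positions $d-15,\dots,d-7$ of $p$ are smaller than $B$, and they are at least $a_{d-16}>\alpha\ge A$.

\emph{Case 2: $A$ is the run of $(q,v)$ at $q$.} The runs at positions $8,\dots,16$ of $q$ are larger than $A$, and they are at most $a_{d-16}<\beta\le B$.

\emph{Case 3: $A$ and $B$ are the runs of $(q,v)$ and $(p,v)$ at $v$.} The $d-10$ edges at positions $6,\dots,d-5$ of the in-fan of $v$ have distinct runs in $(A,B)$. So at most $k-(d-10)=d-23$ of $a_1,\dots,a_k$ lie outside $(A,B)$. Among the $d-14$ positions $8,\dots,d-7$ of the out-fan of $p$, at least nine therefore have their run in $(A,B)$. They are consecutive because runs increase along the fan.

This proves the claim. Any nine consecutive integers contain both $6i+2$ and $6i+5$ for some $i$. Hence $X$ has a child $Y$, with bottom $u'$, sides $p',q'$, and top $v'$, such that the runs of $(u',p')$ and $(u',q')$ at $u'$ lie in $(A,B)$. Moreover, the run of $(u',p')$ at $p'$ is at least $\beta>A$, and the run of $(u',q')$ at $q'$ is at most $\alpha<B$. By~(\ref{eq:cone}), Lemma~\ref{le:width}(a) applies with $A$ and $B$, in its strict form, and Lemma~\ref{le:width}(b) applies with $A(Y)$ and $B(Y)$. We get
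\[
w(Y)\,\bigl(y(v')-\mu(Y)\bigr)\le x(q')-x(p')<w(X)\,\bigl(\mu(Y)-y(u')\bigr),
\]
which is the required inequality.
\end{proof}

By Lemma~\ref{le:descent}, each up-tree contains diamonds $X_1,\dots,X_m$, where $X_g$ has its sides in row $g$, whose widths $w_g=w(X_g)$ satisfy
\begin{equation}\label{eq:up}
r(X_g)<w_{g-1}/w_g\qquad(2\le g\le m).
\end{equation}
For a diamond $X'$ of a down-tree, define $w(X')$ in the rotated drawing. Define $r(X')$ in the original drawing by the same formula as above, where $u$ and $v$ are its vertices in the lower and the upper row and $\mu(X')$ is the height of its \emph{lower} side vertex. Rotation inverts this ratio. So each down-tree contains diamonds $X'_1,\dots,X'_m$, where $X'_g$ has its sides in row $g$, whose widths $w'_g$ satisfy
\begin{equation}\label{eq:down}
r(X'_g)>w'_g/w'_{g+1}\qquad(1\le g\le m-1).
\end{equation}
Fix such a sequence in every tree.

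\begin{lemma}\label{le:compare}
Let $X$ be a diamond of an up-tree and $X'$ a diamond of a down-tree, both with their sides in row $g$. If the links of row $g$ are directed from the up-tree towards the down-tree, then $r(X)\ge r(X')$.
\end{lemma}
\begin{proof}
Row $g$ gives $\mu(X)\le\mu(X')$. Rows $g-1$ and $g+1$ have the opposite direction, so in each of them the vertex of $X$ is at least as high as the vertex of $X'$. Thus $r(X)$ has a numerator at least as large as that of $r(X')$ and a denominator at most as large. All four quantities are positive.
\end{proof}

\begin{theorem}\label{thm:tight}
For every $d\ge33$ there is a planar $st$-graph with in-degree and out-degree at most $d$ that needs at least $2d-32$ non-horizontal slopes in every $1$-bend upward planar drawing.
\end{theorem}
\begin{proof}
Suppose that $G$ has a drawing as above. A width is a difference of two runs, so it takes at most $k^2$ values. Hence two of the $k^{4m}+1$ pairs have the same vector $(w_1,\dots,w_m,w'_1,\dots,w'_m)$.

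Let $2\le g\le m-1$. Take the down-tree of the left one of these two pairs. If $g$ is odd, take the up-tree of the left pair, and if $g$ is even, take the up-tree of the right pair. In both cases the links of row $g$ are directed from the chosen up-tree towards the chosen down-tree. By~(\ref{eq:up}), Lemma~\ref{le:compare}, and~(\ref{eq:down}),
\[
\frac{w_{g-1}}{w_g}>r(X_g)\ge r(X'_g)>\frac{w'_g}{w'_{g+1}},
\qquad\text{so}\qquad
\frac{w_{g-1}}{w'_g}>\frac{w_g}{w'_{g+1}} .
\]
The $m-1=k^4+1$ numbers $w_g/w'_{g+1}$, for $1\le g\le m-1$, are therefore distinct. But a quotient of two widths takes at most $k^4$ values, a contradiction.
\end{proof}

\begin{corollary}\label{co:tight}
For $d\ge33$, the largest $1$-bend upward planar slope number of a planar $st$-graph with in-degree and out-degree at most $d$ lies between $2d-32$ and $2d-1$. The same holds for upward planar digraphs.
\end{corollary}

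\noindent{\bf Bounded degree.}
The side vertices of a diamond have degree $2d$, so Theorem~\ref{thm:tight} says nothing about the question of~\cite{BDDLM}. We now use a skeleton in which each vertex has at most one large fan. It is an inequality version of the classical closure property of a hexagon whose sides and main diagonals have three directions. Let
\[
\Delta\ge28,\qquad d=\Delta-3,\qquad k=\Bigl\lfloor\frac{3d-19}{2}\Bigr\rfloor=\Bigl\lfloor\frac{3\Delta}{2}\Bigr\rfloor-14,\qquad j=k-d+7 .
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.45,yscale=0.25,>=stealth,
  every node/.style={circle,draw,fill=white,inner sep=0.5pt,minimum size=4.5mm,font=\scriptsize}]
\node (u) at (-5,-6) {$u$};      \node (U) at (5,6) {$\bar u$};
\node (p) at (-6,-3) {$p$};      \node (P) at (6,3) {$\bar p$};
\node (q) at (-4,-2) {$q$};      \node (Q) at (4,2) {$\bar q$};
\node (a) at (-8,-1) {$p^*$};    \node (A) at (8,1) {$\bar p^*$};
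\node (b) at (-2,-1) {$q^*$};    \node (B) at (2,1) {$\bar q^*$};
\node (v) at (-5,7) {$v$};       \node (V) at (5,-7) {$\bar v$};
\node (s) at (9,-9) {$s$};       \node (t) at (-9,9) {$t$};
\foreach \f/\g in {u/a,u/b,p/a,p/v,q/v,q/b,A/U,B/U,A/P,V/P,V/Q,B/Q}
  \draw[->,thick] (\f)--(\g);
\foreach \f/\g in {u/p,p/q,P/U,Q/P,b/B,V/u,U/v,s/V,s/A,v/t,a/t}
  \draw[->] (\f)--(\g);
\end{tikzpicture}
\caption{The skeleton for Theorem~\ref{thm:degree}, without the edge $(s,t)$. Inequality~(\ref{eq:cone}) is applied to the thick edges.}
\label{fi:gadget}
\end{figure}

The skeleton is shown in Fig.~\ref{fi:gadget}. Its left part has the vertices
\begin{gather*}
u=(-5,-6),\qquad p=(-6,-3),\qquad q=(-4,-2),\\
p^*=(-8,-1),\qquad q^*=(-2,-1),\qquad v=(-5,7),
\end{gather*}
and the edges $(u,p^*)$, $(u,p)$, $(u,q^*)$, $(p,p^*)$, $(p,v)$, $(p,q)$, $(q,v)$, $(q,q^*)$. The coordinates only serve to specify the embedding. The right part is the turned copy about the origin, and we mark its vertices with a bar. We add the vertices $s=(9,-9)$ and $t=(-9,9)$, the straight edges $(q^*,\bar q^*)$, $(\bar v,u)$, $(\bar u,v)$, $(s,\bar v)$, $(s,\bar p^*)$, $(v,t)$, $(p^*,t)$, and the edge $(s,t)$ around the outside.

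The following fans, and their turned copies, have size $d$. All other fans are plain.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
fan & edges, clockwise & positions\\
\hline
out-fan of $u$ & $(u,p^*)$, $(u,p)$, $(u,q^*)$ & $j$, $j+3$, $j+6$\\
out-fan of $p$ & $(p,p^*)$, $(p,v)$, $(p,q)$ & low, high, $d-1$\\
out-fan of $q$ & $(q,v)$, $(q,q^*)$ & low, high\\
in-fan of $p^*$ & $(p,p^*)$, $(u,p^*)$ & low, high\\
in-fan of $q^*$ & $(u,q^*)$, $(q,q^*)$ & low, high\\
in-fan of $v$ & $(\bar u,v)$, $(q,v)$, $(p,v)$ & $2$, low, high\\
\hline
\end{tabular}
\end{center}
These positions are admissible because $j=\lfloor(d-5)/2\rfloor$ and $d\ge25$. The other fan of each of these vertices contains one skeleton edge and has size $3$. So the completion has maximum degree $d+3=\Delta$, and it has $O(\Delta)$ vertices.

\begin{theorem}\label{thm:degree}
For every $\Delta\ge28$ there is a planar $st$-graph with maximum degree $\Delta$ and $O(\Delta)$ vertices that needs at least $\lfloor3\Delta/2\rfloor-13>\Delta$ non-horizontal slopes in every $1$-bend upward planar drawing.
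\end{theorem}
\begin{proof}
Suppose that the completion is drawn with at most $k$ non-horizontal slopes. By Lemma~\ref{le:window}, the run of $(u,p^*)$ at $u$ is at least $a_{j-1}=\alpha$. The run of $(u,q^*)$ at $u$ is at most $a_{k-d+j+7}\le\beta$, since $k-d+j+7=2(k-d)+14\le d-5$. Hence both runs of $(u,p^*)$ are at least $\alpha$, and both runs of $(u,q^*)$ are at most $\beta$. Since $(p,p^*)$ is low and $(q,q^*)$ is high, (\ref{eq:cone}) gives
\[
\varphi_\alpha(p)\ge\varphi_\alpha(p^*)\ge\varphi_\alpha(u),\qquad
\varphi_\beta(q)\le\varphi_\beta(q^*)\le\varphi_\beta(u).
\]
Also, $(p,v)$ is high and $(q,v)$ is low, and $y(p)\le y(q)$. Both parts of Lemma~\ref{le:width} apply with $A=\alpha$, $B=\beta$, and $\mu=y(q)$, and they yield $y(v)-y(q)\le y(q)-y(u)$. Therefore $y(u)+y(v)\le2y(q)<2y(q^*)$. For the turned copy we get $y(\bar u)+y(\bar v)>2y(\bar q^*)$. The edges $(\bar u,v)$, $(\bar v,u)$, and $(q^*,\bar q^*)$ now give
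\[
2y(\bar q^*)<y(\bar u)+y(\bar v)\le y(v)+y(u)<2y(q^*)\le2y(\bar q^*),
\]
a contradiction.
\end{proof}

In particular, the $2$-bend drawings with $\Delta$ slopes of~\cite{BDDLM} cannot in general be replaced by $1$-bend drawings. Together with Theorem~\ref{thm:upper} we obtain the following.

\begin{corollary}\label{co:degree}
For $\Delta\ge28$, the largest $1$-bend upward planar slope number of a planar $st$-graph with maximum degree $\Delta$ lies between $\lfloor3\Delta/2\rfloor-13$ and $2\Delta-1$.
\end{corollary}

\noindent{\bf Universal sets.}
If the slopes are fixed before the digraph is chosen, the factor $2$ is necessary in terms of $\Delta$ as well.

\begin{theorem}\label{thm:universal}
Let $\Delta\ge18$, and let $\Ss$ be a set of slopes of which at most $2\Delta-24$ are non-horizontal. Some planar $st$-graph with maximum degree $\Delta$ has no $1$-bend upward planar drawing with slopes in $\Ss$.
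\end{theorem}
\begin{proof}
Let $d=\Delta-6$ and $k=2d-12=2\Delta-24$. Enlarge $\Ss$ so that it has exactly $k$ non-horizontal slopes, with runs $a_1<\dots<a_k$. Choose an integer $N>(a_k-a_1)/\min_i(a_{i+1}-a_i)$. This quotient is unchanged by reflections and shears, and $N(\beta-\alpha)>a_k-a_1$.

Put a vertex $u$ in row $0$, vertices $p_0,\dots,p_N$ in row $1$, and vertices $v_1,\dots,v_N$ in row $2$, from left to right. Add the edges $(u,p_0)$ and $(u,p_N)$ and, for $1\le i\le N$, the high edge $(p_{i-1},v_i)$ and the low edge $(p_i,v_i)$. Place a turned copy, marked with bars, to the right, and thread the three rows. The out-fans of the $p_i$, the in-fans of the $v_i$, and their turned copies have size $d$. All other fans are plain. The completion has maximum degree $d+6=\Delta$.

Suppose that it has a drawing with slopes in $\Ss$. Let $\mu=y(p_N)$ and $\bar\mu=y(\bar p_N)$. The links give $y(p_i)\le\mu\le\bar\mu\le y(\bar p_i)$, $y(\bar u)\le y(v_i)$, and $y(\bar v_i)\le y(u)$ for all $i$. By Lemma~\ref{le:width}(b),
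\[
x(p_i)-x(p_{i-1})\ge(\beta-\alpha)(y(v_i)-\mu)\ge(\beta-\alpha)(y(\bar u)-\bar\mu)\qquad(1\le i\le N).
\]
The edges $(u,p_0)$ and $(u,p_N)$ have no horizontal segment. So $\mu>y(u)$, and Lemma~\ref{le:width}(a) with $A=a_1$ and $B=a_k$ gives $x(p_N)-x(p_0)\le(a_k-a_1)(\mu-y(u))$. Summing over $i$ and using the choice of $N$, we obtain $y(\bar u)-\bar\mu<\mu-y(u)$. The same argument for the turned copy gives $\mu-y(u)<y(\bar u)-\bar\mu$, a contradiction.
\end{proof}

\section{Open Problems}

\begin{inparaenum}[(i)]
\item What is the correct leading constant in Corollary~\ref{co:degree}?
\item The flat slopes of Theorem~\ref{thm:upper} depend on $n$, and our bound on them is exponentially small. Is some finite set, depending only on $\Delta$, universal for $1$-bend upward planar drawings of all planar $st$-graphs? By Theorem~\ref{thm:universal} it would need more than $2\Delta-24$ slopes.
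\item Is $d^-+d^+-O(1)$ also a lower bound when $d^-$ and $d^+$ are both large but far apart?
\item What is the smallest $\Delta$ for which $\Delta$ slopes do not suffice? It is at least $4$ by~\cite{BDDLM} and at most $28$ by Theorem~\ref{thm:degree}.
\end{inparaenum}

\begin{thebibliography}{99}

\bibitem{ABFG}
Angelini, P., Bekos, M.A., F\"orster, H., Gronemann, M.: Bitonic $st$-orderings for upward planar graphs: Splits and bends in the variable embedding scenario. Algorithmica 85, 2667--2692 (2023)

\bibitem{ABLM}
Angelini, P., Bekos, M.A., Liotta, G., Montecchiani, F.: Universal slope sets for 1-bend planar drawings. Algorithmica 81 (2019). arXiv:1703.04283

\bibitem{BDDLM}
Bekos, M.A., Di~Giacomo, E., Didimo, W., Liotta, G., Montecchiani, F.: Universal slope sets for upward planar drawings. GD 2018; Algorithmica 84 (2022). arXiv:1803.09949

\bibitem{BKKP}
Bekos, M.A., Katsanou, E., Kindermann, P., Pavlidi, M.E.: How many slopes does polynomial area cost? arXiv:2605.31098 (2026)

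\bibitem{book}
Di~Battista, G., Eades, P., Tamassia, R., Tollis, I.G.: Graph Drawing: Algorithms for the Visualization of Graphs. Prentice Hall (1999)

\bibitem{DT}
Di~Battista, G., Tamassia, R.: Algorithms for plane representations of acyclic digraphs. Theor. Comput. Sci. 61, 175--198 (1988)

\bibitem{DLM}
Di~Giacomo, E., Liotta, G., Montecchiani, F.: 1-bend upward planar slope number of SP-digraphs. Comput. Geom. 90 (2020). Preliminary version: arXiv:1608.08425

\bibitem{Gro}
Gronemann, M.: Bitonic $st$-orderings for upward planar graphs. GD 2016. arXiv:1608.08578

\bibitem{KPP}
Keszegh, B., Pach, J., P\'alv\"olgyi, D.: Drawing planar graphs of bounded degree with few slopes. SIAM J. Discrete Math. 27 (2013). arXiv:1009.1315

\bibitem{KM}
Klawitter, J., Mchedlidze, T.: Upward planar drawings with two slopes. J. Graph Algorithms Appl. 26(1), 171--198 (2022)

\bibitem{KZ}
Klawitter, J., Zink, J.: Upward planar drawings with three and more slopes. J. Graph Algorithms Appl. 27(2), 49--70 (2023)

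\bibitem{KW}
Knauer, K., Walczak, B.: Graph drawings with one bend and few slopes. LATIN 2016. arXiv:1506.04423

\bibitem{Whi}
Whitney, H.: Congruent graphs and the connectivity of graphs. Amer. J. Math. 54, 150--168 (1932)

\end{thebibliography}

\end{document}
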